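\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Sequential Auctions with Any Number of Budget-Constrained Bidders\\ and Arbitrary Concave Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequential first-price auctions of identical items with complete information. Huang, Devanur and Malec showed that prices decline when there are two budget-constrained bidders whose values are exponentially larger than their budgets. They asked what happens with arbitrary values and with more bidders. We remove both restrictions at once. For any number of bidders and items, any concave valuations and any budgets, we construct explicit pure strategies under which nobody overbids and prices are non-increasing in every subgame. One bidder waits until all the others have finished buying, and then takes the remaining items at a single price. The strategies form an exact subgame perfect equilibrium if budgets are soft, for instance if overspending is penalized at a finite rate, however steep. If budgets are hard, a deviation can be profitable only if it spends the deviator's entire budget, and it gains at most one item. We show that with hard budgets an exact pure equilibrium without overbidding need not exist. For two bidders with hard budgets and arbitrary per-item values, we allow overbidding and obtain an exact equilibrium with declining prices.
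\end{abstract}

\section{Introduction}

When identical items are sold one after another, the later ones tend to fetch lower prices \citep{Ash89}. Budgets suggest a reason. A bidder who lets her rivals spend their money early faces weaker competition afterwards. \citet{HDM12} turned this intuition into a theorem for any number of items. They showed that prices never rise in the canonical equilibrium, and that one agent wins all her items before the other wins any.

Their theorem needs two strong assumptions. There are only two agents, and with $k$ items each agent's value for one item exceeds $2^k$ times either budget. The second assumption fixes the allocation in advance, because nobody gives up an item to save money. It rules out the motivating example of ad auctions, where a budget buys many impressions. Removing these two assumptions are the first two open problems of that paper, and its authors regard the number of bidders as the main one.

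In this paper we consider any number of agents, with arbitrary concave valuations and arbitrary budgets. A budget may be \emph{hard}, as in \citet{HDM12}, or \emph{soft}. Soft budgets include any convex cost of capital, and in particular any finite penalty rate for overspending. We construct a strategy profile with the following properties.
\begin{itemize}
\item It is a pure subgame perfect equilibrium if budgets are soft, and it is one up to a single item if budgets are hard. Nobody ever bids more than the item is worth to her.
\item Prices are non-increasing in every subgame.
\item One agent waits. The others win all their items first, and she wins the rest at one price.
\end{itemize}

\paragraph{Equilibrium} With hard budgets, no deviation that leaves the deviator any money is profitable. A deviation that spends everything gains at most one item, however many rounds it lasts (Theorem~\ref{thm:main}). The exception is needed: with two agents and three items there may be no exact pure equilibrium without overbidding (Proposition~\ref{prop:no}). For two agents with hard budgets and arbitrary per-item values, we give a second construction that may overbid and is exact (Theorem~\ref{thm:two}).

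These are existence results. Our strategies depend on the history, and we do not claim that they are unique or that they satisfy the refinement of \citet{HDM12}. Whether an exact equilibrium with declining prices always exists for three or more agents with hard budgets remains open.

\paragraph{Monotonicity of Prices} The outcome is governed by a single number $P^*$. The price stays at $P^*$ while some early buyer is willing to pay it. It then follows their falling willingness to pay, until the waiting agent steps in. With soft budgets every agent, including the one who waits, is exactly as well off as if she could buy freely at price $P^*$.

\paragraph{The Order of Sale} The waiting agent is the one who is willing to wait at the lowest price level. In a large market with linear values above $P^*$, she is the agent with the largest ratio of budget to value. The others win items in proportion to their budgets, and she pays almost nothing (Proposition~\ref{prop:large}).

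\subsection{Related Work}

Early work on sequential auctions with budgets considers two items, with complete information \citep{PS88,BK01} or without it \citep{Pit09}. The closest work to ours is \citet{HDM12}. Recently, \citet{FKKMT26} proved guarantees for a bid-update rule in budgeted sequential auctions, and \citet{BGH26} studied Nash equilibria of multiplayer bidding games on graphs. Convex costs of capital were used to model financial constraints by \citet{CG98}.

Without budgets, \citet{GS01} proved that prices decline with two bidders, and \citet{PST12} proved that pure equilibria exist for any number of bidders. \citet{NPV19} showed that the equilibria selected by iterated deletion of dominated strategies can have rising prices with three concave bidders. So for many bidders one cannot hope for a statement about all equilibria.

Two papers without budgets anticipate the shape of our outcome. \citet{Rod09} constructs an equilibrium of the second-price auction with declining prices, and finds that one buyer acts as a monopsonist on the residual supply. \citet{ALV20} find a final monopsony phase for two bidders who do not overbid. Our waiting utility extends their greedy utility. Our contribution is to handle budgets, which make the residual supply depend on the prices already paid. We also use the punishment paths of \citet{Abr88} and the endogenous tie-breaking of \citet{SZ90}.

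\subsection{Techniques and Difficulties}

With many agents, a loser cares about who wins. With budgets, she also cares about what the winner pays. Backward induction then produces utility functions of all the remaining budgets, and these are complicated even for two agents and three items. Moreover, an agent may want to overpay on purpose, since a poorer agent is a more attractive one to wait out.

We avoid computing these functions. Suppose that the rivals of an agent bid their willingness to pay, capped at $P$. She can buy at price $P$, or she can wait for them to spend their money. The first choice gets worse as $P$ grows and the second gets better, so they cross at a \emph{critical cap}. The key fact is that a sale at price $P$ to a willing buyer does not improve the better of the two choices, whoever the buyer is. This removes the dependence on the winner's identity.

We run the auction at the lowest critical cap. An agent who deviates is charged her own critical cap from then on, which also deters overpaying. Most of the work is in showing that the other agents are willing to carry out this punishment.

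\paragraph{Organization} Section~\ref{sec:prelim} defines the game and treats two small instances. Section~\ref{sec:general} gives the construction and states the theorems. Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:compare} compares the outcome with the competitive market, and Section~\ref{sec:future} lists open problems. The exact result for two hard budgets is proved in Appendix~\ref{app:two}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition} There are $n\ge2$ agents and $k$ identical items, sold in $k$ first-price sealed-bid auctions. Information is complete, and the bids are announced after each round. Agent $i$ has a budget $B_i\in(0,\infty]$ and cannot bid more than what is left of it. She is \emph{broke} if she has spent $B_i$, and \emph{solvent} otherwise.

Her utility for $x$ items at total payment $y$ is $u_i(x,y)$. It is continuous and strictly decreasing in $y$, non-decreasing in $x$, and constant in $x$ for $x\ge k$. Her \emph{reservation price} for one more item is
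\[
w_i(x,y)=\max\{p\le B_i-y:\ u_i(x+1,y+p)\ge u_i(x,y)\}.
\]
We assume that $w_i$ is finite and non-increasing in both arguments. An agent \emph{overbids} if she bids above her current reservation price. Each budget is of one of two kinds, and both kinds may occur in one auction.
\begin{description}
\item[Hard.] $B_i<\infty$ and $u_i(x,y)=V_i(x)-y$ with $V_i$ concave. The model of \citet{HDM12} has $n=2$ and $V_i(x)=v_ix$ for $x\le k$.
\item[Soft.] Either $B_i=\infty$, or $u_i(x,B_i)$ does not depend on $x$. One example is $V_i(x)-c_i(y)$ with $V_i$ concave, $c_i$ convex and increasing, and $B_i=\infty$. The choice $c_i(y)=y+K(y-b)^+$ describes a budget $b$ with penalty rate $K$. Another example is $e^{V_i(x)}(B_i-y)$.
\end{description}
We use three simple facts throughout. A purchase at or below the reservation price does not lower the buyer's utility, and one strictly below raises it. A purchase at or above the reservation price does not raise her utility, unless her budget is hard and the purchase leaves her broke. Finally, $y+w_i(x,y)$ is non-decreasing in $y$, so $w_i$ is continuous in $y$.

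\paragraph{Tie-breaking} First-price auctions with complete information need a convention for ties. We let the equilibrium name, in each round, an agent who wins if she is among the highest bidders. Other ties are broken by index. In Theorem~\ref{thm:two} only, the equilibrium may name a lottery. If all budgets are soft, the main theorem also holds under the convention of \citet{HDM12}, with bids $p+$ and uniformly random tie-breaking.

\subsection{Warm-up: Two small instances}

\paragraph{Three agents} Let $k=8$. Agents 1 and 2 have value 20 per item and hard budgets of 12. Agent 3 has value 8 per item and no budget constraint. Suppose that the early price is $P\in(4,6)$. Agent 3 can take everything and gain $8(8-P)$. She can also let each rival buy two items, and then take four items at their remaining budget $12-2P$. This gains $8P-16$. The two are equal at $P=5$. In our outcome agents 1 and 2 buy two items each at price 5, and then agent 3 buys four items at price 2.

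\paragraph{Two agents} An agent with a hard budget can strictly prefer to win at her reservation price, because that price may be all the money she has. The next instance shows that this matters.

\begin{proposition}\label{prop:no}
Let $k=3$, with per-item values $v_1=10$, $v_2=16$ and hard budgets $B_1=19$, $B_2=100$. There is no pure subgame perfect equilibrium in which no agent ever overbids.
\end{proposition}

\begin{proof}
Suppose that there is one. Agent 1 never bids above 10, so agent 2 gains at least 6 per remaining item in every subgame. In particular she gains at least 18 in total and wins at least two items.

Suppose that agent 1 wins one item. It is not the last one, since agent 2 would outbid her. Afterwards she has at least 9 left, so every later price is at least 9, or she would outbid agent 2. If she wins the first item, agent 2 gains at most $14<18$. If she wins the second, agent 2 gains at most $7<12$ from the last two rounds.

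So agent 2 wins everything. Each price is then at least 10, and hence exactly 10. Let agent 1 deviate by winning the first item at $10.5$, which leaves her $8.5$. By bidding 8 in round two, agent 2 secures a gain arbitrarily close to $15.5$, whether she wins that round or not. If she won both remaining items, each price would be at least $8.5$ and she would gain at most 15. So agent 1 wins a second item, and her deviation gains at least $20-19>0$.
\end{proof}

\section{General Case}\label{sec:general}

A \emph{state} $s$ consists of the number $t$ of unsold items and each agent's items and payment $(x_i,y_i)$. We write $u_i(s)$ and $w_i(s)$ for her current utility and reservation price. The state after agent $j$ wins at price $p$ is $s+(j,p)$, and the initial state is $s_0$. Fix $M>\max_i w_i(0,0)$. A \emph{cap} is a number $P\in[0,M]$.

\subsection{Critical Caps}

\begin{definition}[Schedule]
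Starting from $s$, let agent $j$ buy repeatedly, each time paying the smaller of $P$ and her current reservation price. We call these her \emph{scheduled purchases}. Her \emph{schedule} is the non-increasing sequence of her reservation prices before each purchase. For $1\le x\le t$, let $q_i(s,P,x)$ be the $(t-x+1)$-st largest entry in the schedules of the agents other than $i$.
\end{definition}

Thus $q_i$ is the highest reservation price among the rivals of $i$ after they have bought $t-x$ items. The quantity $y+\min\{P,w_j(x,y)\}$ is continuous and non-decreasing in both $y$ and $P$. So every entry of $j$'s schedule is continuous and non-increasing in $y_j$ and in $P$. Hence $q_i$ is continuous and non-increasing in $P$. It is non-decreasing in $x$.

\begin{definition}[Price-Taking and Waiting Utilities]
Let $\hat u_i(s,x,p)=u_i(x_i+x,y_i+xp)$ if $y_i+xp<B_i$, and $-\infty$ otherwise. Define
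\[
T_i(s,P)=\max_{x\ge0}\hat u_i(s,x,P),\qquad
W_i(s,P)=\max_{1\le x\le t}\hat u_i\bigl(s,x,q_i(s,P,x)\bigr),
\]
and $F_i=\max\{T_i,W_i\}$. An empty maximum is $-\infty$. We call the terms of these maxima \emph{options}. Define $\bar T_i$ like $T_i$, but allowing $y_i+xP=B_i$.
\end{definition}

Note that $T_i$ ignores the supply, so it depends only on $(x_i,y_i)$ and $P$. A waiting option can exceed $T_i$ only if its price is below $P$.

As functions of $P$, both $T_i$ and $\bar T_i$ are non-increasing, and $W_i$ is non-decreasing. Because of the strict inequality in $\hat u_i$, the function $T_i$ is right-continuous and $W_i$ is left-continuous. The function $\bar T_i$ is left-continuous. For a solvent agent,
\begin{equation}\label{eq:TT}
T_i(s,P)\le\bar T_i(s,P)\le T_i(s,P')\qquad\text{whenever }P'<P.
\end{equation}

\begin{definition}[Critical Caps]
Agent $i$ is \emph{eager} at $P$ if $W_i(s,P)\le\bar T_i(s,P)$. By the remarks above, the caps at which she is eager form a closed interval $[0,P_i(s)]$. We call $P_i(s)$ her \emph{critical cap}, and set
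\[
\Phi_i(s)=F_i(s,P_i(s)),\qquad P^*(s)=\min_iP_i(s).
\]
\end{definition}

A broke agent has $P_i=M$ and $F_i=-\infty$. A solvent agent has $\Phi_i(s)\ge u_i(s)$.

\subsection{The Waiting Outcome}

Let $s$ be a state with $t\ge1$ and at least one solvent agent, and let $P=P^*(s)$. We choose a solvent \emph{waiting agent} $r$ and a quantity $x$.
\begin{description}
\item[Case 1.] Some agent has $W_r(s,P)>T_r(s,P)$. Take such an $r$, and an $x$ attaining $W_r(s,P)$. Then $q_r(s,P,x)<P$.
\item[Case 2.] Case 1 does not apply and $P<M$. Take $r$ with $P_r(s)=P$. Then $W_r(s,P')>T_r(s,P')$ for all $P'>P$. Take an $x$ that attains $W_r(s,P')$ along a sequence $P'\downarrow P$. Then $q_r(s,P',x)<P'$ along this sequence, so $q_r(s,P,x)\le P$.
\item[Case 3.] Case 1 does not apply and $P=M$. Take any solvent $r$, and $x=0$.
\end{description}
In every case, we then increase $x$ as long as $x<t$ and $q_r(s,P,x+1)=0$. If $x\ge1$, let $\ell=q_r(s,P,x)$. The agents other than $r$ are the \emph{followers}.

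\begin{quote}
\emph{Waiting Outcome:} Each of the first $t-x$ items goes to a follower with the highest current reservation price, who pays the smaller of that price and $P$. The last $x$ items go to $r$ at price $\ell$ each.
\end{quote}

The followers make scheduled purchases, in decreasing order of the entries. In every round, including the last $x$, the price is $\min\{P,\max_{j\ne r}w_j\}$. So prices are non-increasing.

\subsection{Properties of the Equilibrium}

\begin{theorem}\label{thm:main}
Every instance has a pure strategy profile whose outcome is the waiting outcome at $s_0$, and which satisfies the following in every subgame.
\begin{enumerate}
\item Nobody overbids, and prices are non-increasing.
\item An agent with a soft budget has no profitable deviation.
\item An agent with a hard budget has no profitable deviation that leaves her solvent. Any other deviation gains at most her marginal value for the one item with which she goes broke.
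\end{enumerate}
In particular, if all budgets are soft then the profile is a subgame perfect equilibrium. Every agent's utility is at least $T_i(s_0,P^*(s_0))$, with equality if her budget is soft.
\end{theorem}

By Proposition~\ref{prop:no}, the exception in part 3 cannot be dropped. For two agents we can remove it by allowing overbidding.

\begin{theorem}\label{thm:two}
Consider two agents with hard budgets and arbitrary per-item values $v_1,v_2>0$, and let ties be broken by lotteries named by the equilibrium. For every $k$ there is a subgame perfect equilibrium such that, in every subgame and with probability one, prices are non-increasing and one agent wins all her items before the other wins any.
\end{theorem}

\section{Proof of the Main Theorem}\label{sec:proof}

We first describe how $F_i$ changes in one round. We then show that the waiting outcome can be enforced if each agent can be held to $\Phi_i$. Finally we construct the punishments that hold her there.

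\subsection{The Effect of One Round}

\begin{lemma}\label{lem:min}
$\Phi_i(s)\le F_i(s,P)$ for every cap $P$.
\end{lemma}

\begin{proof}
Assume that $i$ is solvent, write $c=P_i(s)$, and omit $s$. If $P<c$ then $F_i(c)\le\bar T_i(c)\le T_i(P)$ by \eqref{eq:TT}. If $P>c$ then $T_i(P')<W_i(P')\le W_i(P)$ for all $P'\in(c,P]$. Right-continuity gives $T_i(c)\le W_i(P)$, and monotonicity gives $W_i(c)\le W_i(P)$.
\end{proof}

\begin{lemma}\label{lem:take}
Let $i$ be solvent, and let $D$ entries of her schedule exceed $P$.
\begin{enumerate}
\item[(a)] Her utility after $D$ scheduled purchases is $T_i(s,P)$.
\item[(b)] $\bar T_i(s,P)$ is attained by $D$ or $D+1$ items, and equals $T_i(s,P)$ if her budget is soft. After all scheduled purchases with entries at least $P$, her utility is at least $\bar T_i(s,P)$.
\item[(c)] A scheduled purchase does not lower $\bar T_i(\cdot,P)$.
\end{enumerate}
\end{lemma}

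\begin{proof}
Let her buy repeatedly at price $P$. The first $D$ purchases raise her utility and leave her solvent. From then on her reservation price is at most $P$. So a further purchase helps only if her budget is hard and it leaves her broke. This proves (a), and (b) for soft budgets.

Suppose that her budget is hard. If purchase $D+1$ leaves her solvent, then her marginal value is at most $P$ and no later purchase helps. If it leaves her broke and helps, then entry $D+1$ equals $P$. This proves (b).

For (c), if $w_i(s)\ge P$ then $\bar T_i(s,P)$ is attained by some $x\ge1$, and the same bundle is available after the purchase. If $w_i(s)<P$ then $\bar T_i(s,P)=u_i(s)$, and the purchase does not lower $u_i$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $t\ge1$ and $j\ne i$.
\begin{enumerate}
\item[(a)] If $p\le\min\{P,w_j(s)\}$, then $F_i(s+(j,p),P)\le F_i(s,P)$.
\item[(b)] Suppose that $p\ge\min\{P,w_i(s)\}$, or that $P=M$ and $p\ge\max_{h\ne i}w_h(s)$. Then $F_i(s+(i,p),P)\le F_i(s,P)$.
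\item[(c)] Suppose that $P\le p\le w_j(s)$ and $W_i(s,P)>T_i(s,P)$. Then $t\ge2$, fewer than $t$ entries of $j$'s schedule exceed $P$, and $W_i(s+(j,p),P)\ge W_i(s,P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s'$ be the new state.

(a) Agent $j$ pays at most her scheduled price. So her new schedule is entrywise at least her old one with the first entry deleted. After one entry is deleted from a list, the $(t-x)$-th largest is at least the old $(t-x+1)$-st largest. Hence $q_i(s',P,x)\ge q_i(s,P,x)$ for $x\le t-1$, and $W_i$ does not increase. Also $T_i$ is unchanged.

(b) We may assume that $i$ is solvent at $s'$. The rivals' schedules are unchanged, so $q_i(s',P,x)=q_i(s,P,x+1)$. The value $F_i(s',P)$ is attained by an option that buys $x\ge0$ further items at a price $q\le P$. If $q\le p$, then buying $x+1$ items at price $q$ is an option at $s$ and is at least as good.

So let $p<q\le P$. Under the first hypothesis we have $p\ge w_i(s)$. All $x+1$ purchases are then at or above her reservation price and leave her solvent, so the option is worth at most $u_i(s)\le T_i(s,P)$. Under the second hypothesis all waiting prices are at most $p$, so $q=M$. The option is then worth at most $u_i(s')$, which is at most the waiting option for one item at $s$.

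(c) Let $x$ attain $W_i(s,P)$, at price $q<P$. At most $t-x$ rival entries exceed $q$, and the first entry of $j$ is one of them. So $1\le x\le t-1$, which gives the first two claims. Agent $j$ pays at least her scheduled price, so her new schedule is entrywise at most her old one with the first entry deleted. Hence at most $t-1-x$ rival entries exceed $q$ at $s'$, and $q_i(s',P,x)\le q$.
\end{proof}

In a first-price auction the winner would lower her bid unless somebody matched it. The next lemma shows that a rival can match it without overbidding.

\begin{lemma}\label{lem:back}
Let agent $i$ be eager at $P$ in a state $s$ with $t\ge1$.
\begin{enumerate}
\item[(a)] She is still eager at $P$ after her own scheduled purchase, and after a sale to a rival $j$ at a price at most $\min\{P,w_j(s)\}$.
\item[(b)] If fewer than $t$ entries of her schedule exceed $P$, then some $j\ne i$ has $w_j(s)\ge\min\{P,w_i(s)\}$.
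\end{enumerate}
\end{lemma}

\begin{proof}
Eagerness means $F_i\le\bar T_i$. The sales in (a) do not raise $F_i$, by Lemma~\ref{lem:round}. They do not lower $\bar T_i$, by Lemma~\ref{lem:take}(c).

Suppose that (b) fails. Then $i$ is solvent, and all her waiting prices are below both $P$ and $w_i(s)$. By Lemma~\ref{lem:take}(b), $\bar T_i(s,P)$ is attained by some $x\le t$. The waiting option for $\max\{x,1\}$ items leaves her solvent and is strictly better. This contradicts eagerness.
\end{proof}

\subsection{Stability of the Waiting Outcome}

A \emph{plan} from $s$ is a sequence of $t$ sales with non-increasing prices. Each sale has a price $p$, a winner, and a different agent called the \emph{backer}. Both must have reservation price at least $p$ at that time.

A \emph{departure} by agent $i$ replaces a sale in one of two ways. Either $i$ wins at a price at least $p$, or $i$ is the planned winner and another agent with reservation price at least $p$ wins at $p$.

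\begin{definition}[Stable Plan]
A plan is \emph{stable with bounds} $z_1,\dots,z_n$ if the following hold for every agent $i$.
\begin{enumerate}
\item[(S1)] Her utility $U_i$ at the end of the plan is at least $z_i$.
\item[(S2)] $\Phi_i\le z_i$ at every state on the plan, and at every state reached from one of these by a departure of $i$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:wait}
With suitable backers, the waiting outcome at $s$ is a stable plan with bounds $z_i=F_i(s,P^*(s))$. It gives no item to an agent who is already broke.
\end{proposition}

\begin{proof}
Write $P=P^*(s)$. All agents are eager at $P$ in $s$.

\emph{Condition (S1).} In Case 1, $U_r\ge W_r(s,P)=z_r$. In Case 2, continuity shows that $r$ can afford her items and that $U_r\ge\lim_{P'\downarrow P}W_r(s,P')$. This limit is at least $W_r(s,P)$, and it is at least $T_r(s,P)$ by right-continuity. In Case 3, $U_r\ge u_r(s)=z_r$. The final increase of $x$ only adds free items, so it preserves these bounds.

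A follower $j$ makes all her scheduled purchases with entries above $P$. In Case 1 we have $\ell<P$, so she also makes those with entries equal to $P$. Later scheduled purchases do not hurt her. By Lemma~\ref{lem:take}, $U_j\ge\bar T_j(s,P)\ge z_j$ in Case 1, and $U_j\ge T_j(s,P)=z_j$ in the other cases.

\emph{The outcome is a plan.} By the final choice of $x$, followers buy only at positive entries, so they are solvent when they buy. If $x\ge1$ then $r$ is solvent before her last purchase, and $U_r\ge F_r(s,P)\ge\hat u_r(s,x-1,\ell)$. So $\ell$ is at most her reservation price at her last purchase, and hence at all of them. Her backer is a follower with reservation price $\ell$.

Every sale is therefore at a price at most $P$ and at most the buyer's reservation price. By Lemma~\ref{lem:back}(a), the followers stay eager at $P$. When a follower buys, her entries above $P$ are fewer than the unsold items: either $x\ge1$ and they are all served before $r$, or $P=M$ and there are none. Lemma~\ref{lem:back}(b) supplies her backer.

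\emph{Condition (S2).} For a follower $j$, every price on the plan is at least $\min\{P,w_j\}$. So every planned sale and every departure of $j$ is covered by Lemma~\ref{lem:round}(a) or (b) with cap $P$. None of them raises $F_j(\cdot,P)$.

The same argument applies to $r$ as long as the price is $P$. Once the price is below $P$, all followers have reservation prices below $P$. Their schedules are then the same under the caps $P$ and $M$, so $F_r(\cdot,M)\le F_r(\cdot,P)$. From that point on the price is $\max_{j\ne r}w_j$. So every planned sale and every departure of $r$ is covered by Lemma~\ref{lem:round}(a) or (b) with cap $M$. In all cases (S2) follows from Lemma~\ref{lem:min}.
\end{proof}

\subsection{Punishments}

\begin{proposition}\label{prop:punish}
For every state $s$ and agent $i$ there is a stable plan $\pi(s,i)$ with $z_i=\Phi_i(s)$ that gives $i$ no item once she is broke.
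\end{proposition}

\begin{proof}
The case $t=0$ is trivial. If all agents are broke, give all items to an agent other than $i$ at price 0. Otherwise let $c=P_i(s)$. The plan begins with a \emph{prefix}: as long as $\min\{c,w_i\}>P^*$ at the current state, sell an item to $i$ at price $p=\min\{c,w_i\}$. Let $s'$ be the state where the prefix stops, and let $P'=P^*(s')$. From $s'$ on, follow the waiting outcome.

\emph{This is a plan.} Consider a sale of the prefix, at price $p$. Agent $i$ is solvent since $w_i>0$, and she is still eager at $c$ by Lemma~\ref{lem:back}(a). Since $P^*<p\le c$, some $h\ne i$ is not eager at $p$. Apply Lemma~\ref{lem:round}(c) to $h$ with cap $p$. It shows that an item remains after the sale and that $h$ is still not eager at $p$. So $h$ is solvent, and $P^*<p$ also holds after the sale. Hence the waiting outcome at $s'$ is defined, and $P'$ is below every price of the prefix. Prices are therefore non-increasing.

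If $p=c$, the same lemma shows that the entries of $i$ above $c$ are fewer than the unsold items. If $p<c$, there are no such entries. In both cases Lemma~\ref{lem:back}(b) supplies a backer.

\emph{The other agents.} For $j\ne i$ let $z_j=F_j(s',P')$. Proposition~\ref{prop:wait} gives (S1), and (S2) from $s'$ on. Along the prefix $T_j(\cdot,P')$ is constant. Whenever $W_j(\cdot,P')$ exceeds it, $W_j(\cdot,P')$ does not decrease, by Lemma~\ref{lem:round}(c). So $F_j(\cdot,P')\le z_j$ throughout the prefix. A departure of $j$ in the prefix is a purchase at a price above $P'$, and Lemma~\ref{lem:round}(b) preserves the bound.

\emph{Agent $i$.} Let $z_i=F_i(s,c)=\Phi_i(s)$. If $P'\ge c$, then the prefix is empty and $P'=c$, and Proposition~\ref{prop:wait} applies directly. So let $P'<c$. The stopping rule gives $w_i(s')\le P'$. Hence $i$ has made all her scheduled purchases with entries at least $c$. If she is solvent at $s$ then $U_i\ge\bar T_i(s,c)\ge z_i$ by Lemma~\ref{lem:take}(b), and otherwise $z_i=-\infty$. This is (S1).

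By Lemma~\ref{lem:round}(a) and (b), neither a sale of the prefix nor a departure of $i$ from it raises $F_i(\cdot,c)$. Since $w_i(s')\le P'<c$, we have $T_i(s',P')=T_i(s',c)$ and $W_i(s',P')\le W_i(s',c)$. So $F_i(s',P')\le F_i(s',c)\le z_i$, and Proposition~\ref{prop:wait} gives (S2) from $s'$ on.
\end{proof}

\subsection{Subgame Perfection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The agents maintain a current plan, which is initially the waiting outcome at $s_0$. In each round the planned winner and the backer bid the planned price, the others bid 0, and the planned winner wins ties. If the sale takes place as planned, the plan continues. Otherwise let $s$ be the new state, and let $i$ be the lowest-indexed agent who did not bid as prescribed. The current plan becomes $\pi(s,i)$. Part 1 holds by the definition of a plan.

Fix a subgame and an agent $i$. Let $U_i$ be her utility under the current plan, and let her use any strategy while the others conform. She can change the outcome of a round only by a departure. By (S2), a departure leads to a state $s$ where $\Phi_i(s)$ is at most her current bound, and $\Phi_i(s)$ is her bound in the new plan. So her bound never increases. By (S1) it starts at or below $U_i$. Hence
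\begin{equation}\label{eq:key}
u_i(s)\le\Phi_i(s)\le U_i\qquad\text{at every state $s$ reached in which $i$ is solvent.}
\end{equation}
If she ends solvent, she gains nothing. If she goes broke before changing any sale, she can only bid 0 afterwards and gets $U_i$. If she goes broke with or after her first change, every later plan has the form $\pi(\cdot,i)$, so she wins no further item. Her utility before the last purchase is at most $U_i$ by \eqref{eq:key}. That purchase adds nothing if her budget is soft, and at most her marginal value if it is hard. This proves parts 2 and 3.

For the last claim write $P^*=P^*(s_0)$. Condition (S1) gives $U_i\ge F_i(s_0,P^*)\ge T_i(s_0,P^*)$. A solvent agent with a soft budget has a reservation price strictly below her remaining budget, so she ends the plan solvent. Then (S2) and Lemma~\ref{lem:take}(b) give $U_i\le F_i(s_0,P^*)\le\bar T_i(s_0,P^*)=T_i(s_0,P^*)$.
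\end{proof}

If all budgets are soft, we can instead let the planned winner bid $p+$ and break ties uniformly. This bid is feasible unless all agents are broke, and then nobody cares who wins. A unilateral deviation now gives a lottery over the planned sale and departures. Since \eqref{eq:key} holds for every realization, the proof is unchanged.

\section{Comparison with the competitive market}\label{sec:compare}

A \emph{competitive equilibrium} is a price $p$ and an allocation of all $k$ items in which each agent gets her favorite affordable quantity at $p$. With soft budgets, every agent weakly prefers the sequential auction.

\begin{proposition}
An agent who is solvent in a competitive equilibrium is at least as well off in the waiting outcome.
\end{proposition}

\begin{proof}
Let her competitive quantity be $x$. If $P^*\le p$ or $x=0$, then $T_i(s_0,P^*)$ is at least her competitive utility. Otherwise, each rival demands at least as many items as she has entries above $p$ under the cap $p$. Raising the cap to $P^*$ only lowers the entries. So at most $k-x$ rival entries exceed $p$, and $q_i(s_0,P^*,x)\le p$. Then $W_i(s_0,P^*)$ is at least her competitive utility. In both cases the claim follows from $U_i\ge F_i(s_0,P^*)$.
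\end{proof}

When budgets buy many items, the outcome has a closed form.

\begin{proposition}\label{prop:large}
Fix per-item values $v_i$, let the budgets be hard with $B_i=b_ik$, and let $k\to\infty$. Suppose that $r$ is the unique maximizer of $b_i/v_i$, and that
\[
P^\circ=\frac{\sum_ib_i}{1+b_r/v_r}
\]
satisfies $b_i<P^\circ<v_i$ for all $i$. Then $P^*=P^\circ+O(1/k)$, and $r$ is the waiting agent for large $k$. Each $j\ne r$ wins $B_j/P^\circ+O(1)$ items. Agent $r$ wins $B_r/P^\circ-B_r/v_r+O(1)$ items and pays $O(1)$ in total.
\end{proposition}

\begin{proof}
For $P$ near $P^\circ$, both $T_i$ and $\bar T_i$ equal $(v_i-P)B_i/P+O(1)$. The schedule of $j$ has $\lfloor B_j/P\rfloor$ entries that are at least $P$, and at most one other positive entry. Let $a_i=k-\sum_{j\ne i}B_j/P$. A waiting option of $i$ with price below $P$ has at most $a_i+O(1)$ items, and one with at most $a_i-n$ items is free. Moreover
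\[
v_ia_i-(v_i-P)\frac{B_i}{P}=v_ik\Bigl(1+\frac{b_i}{v_i}-\frac{\sum_jb_j}{P}\Bigr).
\]
For $i=r$ the bracket changes sign at $P^\circ$, so $P_r=P^\circ+O(1/k)$. For $i\ne r$ it is negative near $P^\circ$, so $W_i\le T_i$ there for large $k$. Hence $r$ is the waiting agent. A follower buys at all her entries above $P^*$ and only at positive entries, which gives the quantities. Finally, $U_r\ge W_r\ge v_ra_r-O(1)$ bounds the payment of $r$.
\end{proof}

If all values exceed $\sum_ib_i$, the competitive price tends to $\sum_ib_i$, and the seller collects almost all the budgets. In the waiting outcome, agent $r$ gives up some items and keeps almost her whole budget.

\section{Conclusion and future directions}\label{sec:future}

Equilibria with declining prices and a single waiting agent do not depend on having two agents or very large values. Three questions remain.
\begin{itemize}
\item With three or more agents and hard budgets, is there always an exact subgame perfect equilibrium with non-increasing prices? The obstacle to extending Appendix~\ref{app:two} is that whether the waiting agent lets a rival spend her last dollar depends on the leftovers of all the other rivals.
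\item Is there a natural criterion that selects the waiting outcome?
\item Computing $P^*$ requires knowing all values and budgets. What happens with incomplete information?
\end{itemize}

\appendix

\section{Exact Equilibrium for Two Hard Budgets}\label{app:two}

We prove Theorem~\ref{thm:two}. The argument has the same outline as Section~\ref{sec:proof}, with two changes. Agents may now bid above their values, and the price-taking utility records whether the rival would concede a last item.

\subsection{Notation}

The agents are $i$ and $j$. A state $s$ consists of $t$ and the remaining budgets $m_1,m_2$. Let $e_j=\min\{v_j,m_j\}$. An agent's \emph{gain} is her value minus her payments from the current state on. Fix a cap $P>0$. Say that $a\in\{0,\dots,t\}$ \emph{stops} agent $i$ if $a=t$, or if
\[
m_i-aP\le P\quad\text{and}\quad(t-a)(m_i-aP)\le e_j.
\]
This property is preserved when $a$ or $P$ increases or $m_i$ decreases. Let $N$ be the least $a$ that stops $i$. Define
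\[
\gamma(a)=av_i-\min\{aP,m_i\},\qquad G_i(s,P)=\gamma(N).
\]
For $1\le x\le t$ let $q_x=(m_j-(t-x)P)^+$. Option $x$ is \emph{available} if $q_x<P$ and $x\min\{q_x,v_j\}<m_i$. It is worth $xv_i-\min\{xq_x,m_i\}$. Let $H_i(s,P)$ be the largest of 0 and the values of the available options.

In this appendix, $F_i=\max\{G_i,H_i\}$ and $\Phi_i(s)=\inf_{P>0}F_i(s,P)$. Since $\gamma$ is convex and $\gamma(0)=0$,
\begin{equation}\label{eq:convex}
\gamma(a)\le\max\{0,G_i(s,P)\}\le F_i(s,P)\qquad\text{for }0\le a\le N.
\end{equation}
It follows that $\max\{0,G_i\}$ is non-increasing in $P$. The function $G_i$ is right-continuous in $P$, and $H_i$ is non-decreasing and left-continuous.

\subsection{The Effect of One Round}

\begin{lemma}\label{lem:two}
Let $t\ge1$.
\begin{enumerate}
\item[(a)] If $P>m_j$, then $G_i(s,P)\le H_i(s,P)$.
\item[(b)] If $p\le P$, then $F_i(s+(j,p),P)\le F_i(s,P)$.
\item[(c)] Suppose that $p\ge P$ and $m_i>P$, or that $p>m_j$ and $P>m_j$. Then $v_i-p+F_i(s+(i,p),P)\le F_i(s,P)$.
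\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $N\ge1$, so $m_i>0$. If $N<t$, then option $N$ is available and free. If $N=t$, then $t-1$ does not stop $i$. As $P>e_j$, this gives $m_i-(t-1)P>e_j$, and so $m_i>te_j$. Hence option $t$ is available, and it is worth at least $\gamma(t)$.

In the other parts, let $s'$ be the new state and $N'$ the value of $N$ there.

(b) The prices $q_x$ do not fall, so $H_i$ does not increase. If $N'\le N$ we are done by \eqref{eq:convex}. Otherwise let $a=N'-1$, $\rho=m_i-aP$ and $d=t-1-a\ge1$. The number $a$ stops $i$ at $s$ but not at $s'$. So $\rho\le P$, $(d+1)\rho\le v_j$ and $d\rho>\min\{v_j,m_j-p\}$. It follows that $\rho>0$ and $d\rho>m_j-P$. Hence
\[
m_j-dP<P-d(P-\rho)\le\rho.
\]
So at $s$ we have $q_{a+1}<\rho\le P$ and $(a+1)q_{a+1}<m_i$. Option $a+1$ is available and is worth at least $(a+1)v_i-m_i=G_i(s',P)$.

(c) An available option $x$ at $s'$ has a price below $p$. Option $x+1$ at $s$ has the same price, so it is available and is worth at least $v_i-p$ more. It remains to bound $v_i-p$ and $v_i-p+G_i(s',P)$. Under the first hypothesis $N\ge1$ and $N'\le N-1$. The two quantities are at most $\gamma(1)$ and $\gamma(N'+1)$, and \eqref{eq:convex} applies. Under the second hypothesis $G_i(s',P)\le H_i(s',P)$ by (a), or trivially if no item remains. Option 1 at $s$ is available and is worth at least $v_i-p$.
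\end{proof}

\subsection{Two Kinds of Plans}

In each round of a plan both agents bid the planned price, and the tie-breaking rule selects the winner. Here we call a plan \emph{stable} if, at each of its states, no agent $h$ profits in expectation from changing the outcome of the round and then gaining $\Phi_h$.

\paragraph{Sweeps} If $tm_i\le e_j$, agent $j$ can \emph{sweep}: she wins all the items at price $m_i$. The condition persists along the plan, and $i$ cannot change the outcome. Agent $j$ gains $t(v_j-m_i)\ge(t-1)v_j$. For $P>m_i$ this is at least $H_j(s,P)=F_j(s,P)$. So a sweep is stable by Lemma~\ref{lem:two}(b) and (c).

\paragraph{Agent $i$ first} Let $m_i>0$ and $0<P\le m_j$. Agent $i$ wins at price $P$ as long as items remain and her budget exceeds $P$. If $t'\ge1$ items then remain, her budget is some $\rho\in(0,P]$ and there is a \emph{showdown} at price $\rho$. It has two outcomes.
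\begin{itemize}
\item Agent $j$ \emph{blocks}: she sweeps at price $\rho$. This is allowed if $t'\rho\le e_j$.
\item Agent $j$ \emph{concedes}: $i$ wins, and then $j$ sweeps at price 0. This is allowed if $t'\rho\ge e_j$ or $\rho=P$.
\end{itemize}
The tie at the showdown may be broken by any lottery over the allowed outcomes. Both kinds of plans have the price sequence and the order of sale claimed in Theorem~\ref{thm:two}.

Such a plan is stable if each agent $h$ expects to gain at least $F_h(s,P)$ at its start. Indeed, Lemma~\ref{lem:two}(b) and (c) preserve these inequalities up to the showdown. Letting the rival win is covered by (b). Bidding above a price of $P$ is covered by the first hypothesis of (c). At a showdown with $\rho<P$ only $j$ can bid higher, and the second hypothesis applies.

\begin{lemma}\label{lem:ends}
Consider the plan with $i$ first and cap $P$. Write $P-$ and $P+$ for one-sided limits in the cap.
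\begin{enumerate}
\item[(a)] Each of $G_i(s,P)$ and $G_i(s,P-)$ is the gain of $i$ in an allowed outcome. If there is a showdown with $\rho>v_i$, then $G_i(s,P')\le0$ for $P'=P$ and for $P'$ slightly below $P$.
\item[(b)] Suppose that there is no showdown or that $\rho\le v_i$. Then every allowed outcome gives $i$ at least $G_i(s,P)$ and gives $j$ at least $H_j(s,P)$. Some allowed outcome gives $j$ exactly $H_j(s,P)$, and some gives her at least $H_j(s,P+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there is no showdown then $m_i>tP$. For caps $P'$ near $P$ we then have $G_i=t(v_i-P')$ and $H_j=0$, and the claims hold for the only outcome. So suppose that there is a showdown.

(a) By definition, $G_i$ is the gain of $i$ when $j$ blocks whenever this is allowed. Let $P'\uparrow P$. If $\rho<P$, the showdown occurs in the same round, and an outcome that is allowed along the sequence is allowed in the limit. If $\rho=P$, then $i$ buys one more item at price $P'$ and her leftover tends to 0. She wins nothing further because $e_j>0$, so the limit is the conceding outcome. In both cases every price that $i$ pays tends to $P$ or to $\rho$. This gives the second claim.

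(b) Agent $i$ weakly prefers a concession, which gives her bound. Every allowed outcome gives $j$ at least $(t'-1)v_j$, the value of taking $t'-1$ free items. Her only other possible option is $x=t'$. It is available exactly when $\rho<P$ and $t'\rho<m_j$, and it is then worth $t'(v_j-\rho)$. If conceding is allowed, this option is unavailable or no better, so conceding gives her $H_j(s,P)$. If conceding is not allowed, the option is available and blocking gives her $H_j(s,P)$. Finally, if $H_j(s,P+)>(t'-1)v_j$, then it equals $t'(v_j-\rho)$ with $t'\rho\le m_j$ and $t'\rho<v_j$. So blocking is allowed and attains it.
\end{proof}

\subsection{Main Proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
It suffices to find, for every state $s$ with $t\ge1$ and every agent $i$, a stable plan in which $i$ expects to gain at most $\Phi_i(s)$. The agents start with any such plan, and switch to the plan for $i$ whenever $i$ changes the distribution of the outcome of a round. By the one-shot deviation principle this profile is subgame perfect.

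If $m_i=0$, let $j$ sweep, so that $i$ gains 0. If $m_i>0=m_j$, let $i$ sweep. She gains $tv_i$, which equals $H_i(s,P)$ for every $P$. So let both budgets be positive, and define
\[
P=\inf\{P'>0:\ G_i(s,P')\le H_i(s,P')\}.
\]
For small caps $G_i>0=H_i$, so $P>0$. By Lemma~\ref{lem:two}(a), $P\le m_j$. Below $P$ we have $G_i>H_i\ge0$, and above $P$ we have $G_i\le H_i$. Let $z=F_i(s,P)$. Monotonicity and one-sided continuity give
\[
G_i(s,P)\le z\le G_i(s,P-),\qquad H_i(s,P)\le z\le H_i(s,P+).
\]
The two upper bounds show that $z=\Phi_i(s)$. We let the preference of $j$ decide who goes first.

\paragraph{Case 1: $G_j(s,P)\le H_j(s,P)$} Let $i$ go first with cap $P$. Since $G_i>0$ below $P$, any showdown has $\rho\le v_i$, by Lemma~\ref{lem:ends}(a). By the same part, some lottery over the allowed outcomes gives $i$ exactly $z$. By part (b), it gives $j$ at least $H_j(s,P)=F_j(s,P)$. So the plan is stable.

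\paragraph{Case 2: $G_j(s,P)>H_j(s,P)$} Then $P\le m_i$ by Lemma~\ref{lem:two}(a), so $j$ can go first with cap $P$. We use Lemma~\ref{lem:ends} with the roles exchanged. Since $G_j(s,P)>0$, any showdown has $\rho\le v_j$. So every allowed outcome gives $j$ at least $G_j(s,P)=F_j(s,P)$. One of them gives $i$ exactly $H_i(s,P)\le z$, and one gives her at least $H_i(s,P+)\ge z$. Some lottery therefore gives $i$ exactly $z$, and the plan is stable.
\end{proof}

\end{document}
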